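\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ko}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Du}{\mathcal{D}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Dx}{|D_x|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Op}{Op}

\title[A short proof for a 2D fluid-structure problem]{A short proof of global well-posedness for a 2D fluid-structure interaction problem with free surface}
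\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper concerns a two-dimensional irrotational ideal fluid lying under an undamped elastic beam. Alazard, Shao and Yang proved that the Cauchy problem is globally well-posed in the energy space. We give a short proof of their theorem, without paradifferential calculus. The system is a Schr\"odinger-type equation, and an explicit kernel computation shows that its nonlinearity is a smooth map from $L^2$ to $L^2+L^1+\Hi L^1$, where $\Hi$ is the Hilbert transform. The equation can therefore be solved by Picard iteration in $C^0_tL^2_x$, and higher regularity follows from translation invariance. The proof also gives unconditional uniqueness, smoothness of the solution map, and conservation of energy for all solutions in the energy space.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Description of the problem}
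An incompressible, irrotational ideal fluid fills the domain
\[
\Omega(t)=\{(x,y)\in\R^2: y<\eta(t,x)\}
\]
and is subject to gravity. Its boundary moves with the fluid and carries an elastic beam, which obeys $\partial_t^2\eta+\partial_x^4\eta=P|_{y=\eta}$, where $P$ is the pressure. All physical constants are set equal to one. Let $\Psi$ be the velocity potential and $\psi=\Psi|_{y=\eta}$ its trace, and let
\[
\G(\eta)\psi=(\Psi_y-\eta_x\Psi_x)|_{y=\eta}
\]
be the Dirichlet-to-Neumann operator. In the variables of Zakharov \cite{Zakharov} and Craig--Sulem \cite{CS}, the motion is governed by
\begin{equation}\label{CSZ}
\left\{\begin{aligned}
&\partial_t\eta=\G(\eta)\psi,\\
&\partial_t\psi+\partial_t^2\eta+\partial_x^4\eta+\eta+N=0,
\end{aligned}\right.
\qquad
N=\frac12\psi_x^2-\frac12\,\frac{(\eta_x\psi_x+\G(\eta)\psi)^2}{1+\eta_x^2}.
\end{equation}

For viscous fluids, the coupling with a plate or a beam has a large literature; see for instance \cite{CDEG,GH}. For ideal fluids and nonlinear elastic sheets, local well-posedness is studied in \cite{AS,LA,WanYang}. System \eqref{CSZ} has no dissipation. Alazard, Kukavica and Tuffaha \cite{AKT} constructed global weak solutions for periodic data. Alazard, Shao and Yang \cite{ASY} then proved global well-posedness on the line, by rewriting \eqref{CSZ} as a Schr\"odinger-type equation. More recently, Wang and Yang \cite{WangYang} treated the beam with structural damping by a contraction in the energy space. Their argument places $N$ in $L^1\subset H^{-1}$ and uses the damping to recover the lost derivative.

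Our purpose is to give a much shorter proof of the theorem of \cite{ASY}.

\subsection{Main result}
As in \cite{ASY}, we take $u=\psi+\G(\eta)\psi$ as unknown. The problem becomes
\begin{equation}\label{Main}
\left\{\begin{aligned}
&\partial_t\eta=\G(\eta)(\Id+\G(\eta))^{-1}u,\\
&\partial_tu+\partial_x^4\eta+\eta+N=0,\\
&(\eta,u)|_{t=0}=(\eta_0,u_0),
\end{aligned}\right.
\end{equation}
where $N$ is computed from $\eta$ and $\psi=(\Id+\G(\eta))^{-1}u$. The total energy is
\begin{equation}\label{Energy}
E(\eta,u)=\frac12\int_\R u\,\G(\eta)(\Id+\G(\eta))^{-1}u\dd x+\frac12\int_\R(\eta_{xx}^2+\eta^2)\dd x .
\end{equation}

\begin{theorem}\label{thm:main}
For every $(\eta_0,u_0)\in H^2\times L^2$, the problem \eqref{Main} has exactly one solution in $C^0(\R;H^2\times L^2)$. This solution belongs to $L^4_{\mathrm{loc}}(\R;W^{2,\infty}\times L^\infty)$ and its energy is constant. For every $T>0$, the solution map is of class $C^\infty$ from $H^2\times L^2$ to $C^0([-T,T];H^2\times L^2)$. Moreover:
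\begin{itemize}
\item If $s>0$ and $(\eta_0,u_0)\in H^{s+2}\times H^s$, then
\[
(\eta,u)\in C^0(\R;H^{s+2}\times H^s)\cap C^1(\R;H^s\times H^{s-2}).
\]
For every $T>0$, the solution map is continuous from $H^{s+2}\times H^s$ to $C^0([-T,T];H^{s+2}\times H^s)$.
\item If in addition $s\ge2$, then
\begin{align*}
\eta&\in C^0(\R;H^{s+2})\cap C^1(\R;H^s)\cap C^2(\R;H^{s-2}),\\
\psi&\in C^0(\R;H^{s+1})\cap C^1(\R;H^{s-2}),
\end{align*}
and $(\eta,\psi)$ is the only solution of \eqref{CSZ} in these spaces with its initial data.
\end{itemize}
\end{theorem}

Here $C^0$ and $C^k$ carry no boundedness requirement as $|t|\to\infty$. Theorem~\ref{thm:main} contains Theorem~1.1 of \cite{ASY} and improves it in three respects. Uniqueness holds without any $L^4_tL^\infty_x$ assumption. The solution map is smooth, and not only continuous. Finally, the energy is conserved for all data in $H^2\times L^2$. In \cite{ASY} this is proved for $s\ge2$, and the general case is left open at the end of Section~5.

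\subsection{Relation to the nonlinear Schr\"odinger equation}
The model for our proof is the equation $i\partial_tU+\partial_x^2U=U^2$ on the line. Its nonlinearity is smooth from $L^2$ to $L^1$. By dispersion, the Duhamel operator sends $C^0_tL^1_x$ to $C^0_tL^2_x$. So Picard iteration converges in $C^0_tL^2_x$, with no auxiliary norm. This belongs to the classical $L^2$ theory; see Tsutsumi \cite{Tsutsumi} and, for unconditional uniqueness, Kato \cite{Kato}.

We show that \eqref{Main} can be solved in the same way. There are three ingredients.

\begin{enumerate}
\item \emph{An exact formula.} Cauchy's theorem expresses $\G(\eta)-\Dx$ through the kernel $\partial_x\log(1+im)$, where $m(x,y)=(\eta(x)-\eta(y))/(x-y)$. For $\eta\in H^2$, the function $m$ lies in the algebra $H^{3/2}(\R^2)$.
\item \emph{An estimate in $L^1$.} The derivative of this kernel consists of a commutator with the Hilbert transform $\Hi$, a Hilbert--Schmidt kernel, and $\eta_{xx}$ times another Hilbert--Schmidt kernel. Each of them maps $L^2$ into $L^2+L^1+\Hi L^1$, with bounds that involve only $\|\eta\|_{H^2}$. This space is as good as $L^1$, since $\Hi$ commutes with the linear flow.
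\item \emph{Translation invariance.} A smooth map that commutes with translations preserves all higher Sobolev regularity. Thus no nonlinear estimate is needed above the energy level.
\end{enumerate}

The proof in \cite{ASY} estimates the nonlinearity in $L^2$, at the cost of pointwise norms of $\eta_{xx}$, $u$ and $\Hi u$. It relies on an endpoint paralinearization of $\G(\eta)$, Carleson measure estimates, sharp bounds for the shape derivative, a contraction in a weaker norm, tame estimates, and an abstract continuity theorem. None of these is used here, and we quote no lemma from \cite{ASY}.

Several ideas are borrowed. From \cite{ASY} we take the unknown $u$, the reduction to one complex equation, and the low-frequency argument for global existence. Cauchy integrals are a standard tool for water waves; see for instance Wu \cite{Wu}. The commutator is of Calder\'on's type \cite{Calderon}, and averaging over imaginary powers of $\Dx$ is a device that goes back to Coifman and Meyer \cite{CM}. The third ingredient is a version of the ``no loss, no gain'' principle of Ebin and Marsden \cite{EM}; see Bruveris \cite{Bruveris} for integer gains of regularity. The two identities of Section~\ref{sec:shape} are known \cite{Zakharov,Lannes,AKT}, and we include their short proof.

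\subsection{Notations}
The functions $\eta,u,\psi$ are real-valued. All Banach spaces are regarded as real ones when we differentiate maps between them. We write $H^\infty=\bigcap_sH^s$, and $\mathcal L(X,Y)$ for the bounded operators from $X$ to $Y$. The letter $C$ denotes a constant and $K$ a nondecreasing function; both may change from line to line. The Hilbert transform is
\[
\Hi f(x)=\frac1\pi\,\mathrm{p.v.}\!\int\frac{f(y)}{x-y}\dd y .
\]
Its symbol is $-i\sgn\xi$, so that $\Dx=\Hi\partial_x$ and $\Hi^2=-\Id$.

\section{Analytic Preliminaries}

\subsection{Function spaces}
Recall that $L^1(\R)\subset H^{-1}(\R)$.

\begin{definition}
We denote by $Z\subset H^{-1}$ the space of complex distributions $F=F_0+F_1+\Hi F_2$ with $F_0\in L^2$ and $F_1,F_2\in L^1$. Its norm is the infimum of $\|F_0\|_{L^2}+\|F_1\|_{L^1}+\|F_2\|_{L^1}$ over all such decompositions.
\end{definition}

As a quotient of $L^2\times L^1\times L^1$, it is a Banach space. Both $\Hi$ and complex conjugation are isometries of $Z$.

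\begin{definition}
A map between Banach spaces is \emph{regular} if it is $C^\infty$ and if the map and each of its derivatives are bounded on bounded sets.
\end{definition}

We use the following standard rules.
\begin{itemize}
\item[(R1)] Bounded multilinear maps are regular. Sums and compositions of regular maps are regular.
\item[(R2)] Suppose that a regular map takes its values among the invertible operators between two Banach spaces, or among the invertible elements of $L^\infty$. If the inverse is bounded on bounded sets, then it is regular.
\item[(R3)] If $\phi\in C^\infty(\R;\C)$ and $\phi(0)=0$, then $m\mapsto\phi(m)$ is regular from $H^{3/2}(\R^2;\R)$ to $H^{3/2}(\R^2;\C)$.
\item[(R4)] If $\Phi\colon X\to Y$ is regular and $I$ is a compact interval, then $U\mapsto\Phi\circ U$ is regular from $C^0(I;X)$ to $C^0(I;Y)$.
\end{itemize}
The last two follow from Taylor's formula. For (R3) one also uses that $H^{3/2}(\R^2)\subset L^\infty$ is an algebra, and that $\|\phi(m)\|_{H^{3/2}}\le K_\phi(\|m\|_{H^{3/2}})$ for every such $\phi$; see \cite[Section~2.8]{BCD}.

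\subsection{Maps commuting with translations}
Set $\tau_hf=f(\cdot+h)$. Let $X$ be a finite product of Sobolev spaces $H^\sigma(\R)$, and let $X^s$ be the product obtained by adding $s$ to each index. Let $Y^s=C^0(I;H^{\sigma+s})$ and $Y=Y^0$, where $\sigma\in\R$ and $I$ is a compact interval. We allow $I$ to be a point, in which case $Y=H^\sigma$.

\begin{lemma}\label{lem:transl}
Let $O\subset X$ be open and invariant under translations. Let $\Phi\colon O\to Y$ be a $C^\infty$ map such that $\Phi(\tau_hU)=\tau_h\Phi(U)$. Then, for all $s\ge0$, $\Phi$ maps $O\cap X^s$ continuously into $Y^s$.
\end{lemma}

\begin{proof}
If $U\in O\cap X^1$, the curve $h\mapsto\tau_hU$ is differentiable in $X$. Differentiating $\tau_h\Phi(U)=\Phi(\tau_hU)$ at $h=0$ gives
\[
\partial_x\Phi(U)=\mathrm d\Phi(U)\,\partial_xU .
\]
The right-hand side is a $C^\infty$ map from $O\cap X^1$ to $Y$. Hence $\Phi\colon O\cap X^1\to Y^1$ is $C^\infty$, and it satisfies the hypotheses of the lemma again. By induction we may assume $0<s<1$.

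Set $\delta_h=|h|^{-s-1/2}(\tau_h-\Id)$. By Plancherel's theorem, for every fixed $r>0$ and every index $\sigma$,
\begin{equation}\label{frac}
\|f\|_{H^{\sigma+s}}^2\simeq\|f\|_{H^\sigma}^2+\int_{-r}^r\|\delta_hf\|_{H^\sigma}^2\dd h .
\end{equation}
Let $U_n\to U$ in $O\cap X^s$. The map $\Phi$ is Lipschitz on some ball of $X$ centered at $U$. For $r$ small and $n$ large, this ball contains $\tau_hU$ and $\tau_hU_n$ for all $|h|<r$. For such $h$ and $n$,
\[
\|\delta_h\Phi(U)\|_Y\le C\|\delta_hU\|_X,\qquad\|\delta_h\Phi(U_n)\|_Y\le C\|\delta_hU_n\|_X .
\]
The first bound and \eqref{frac} show that $\Phi(U)(t)\in H^{\sigma+s}$. By dominated convergence, the dependence on $t$ is continuous, so $\Phi(U)\in Y^s$.

Next, $\|\delta_h(\Phi(U_n)-\Phi(U))\|_Y$ tends to zero for each $h\neq0$. It is bounded by $C(\|\delta_hU_n\|_X+\|\delta_hU\|_X)$, and this majorant converges in $L^2(-r,r)$. By the generalized dominated convergence theorem and \eqref{frac}, $\Phi(U_n)\to\Phi(U)$ in $Y^s$.
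\end{proof}

\subsection{Endpoint commutator estimate}
We write $[a,\Hi]b=a\Hi b-\Hi(ab)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{trivial}
\|[a,\Hi]b\|_Z\le2\|a\|_{L^2}\|b\|_{L^2}.
\end{equation}
The next lemma says that two derivatives of the commutator can be moved onto $a$.

\begin{lemma}\label{lem:comm}
If $\eta\in H^2$ and $w\in L^2(\R;\C)$, then
\[
\|\partial_x^2[\eta,\Hi]w\|_Z\le8\|\eta_{xx}\|_{L^2}\|w\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For $a,b\in L^2$, the Fourier transform of $[a,\Hi]b$ is
\[
\frac{i}{2\pi}\int(\sgn\xi-\sgn\mu)\,\hat a(\xi-\mu)\,\hat b(\mu)\dd\mu .
\]
Only the region $\xi\mu<0$ contributes. There $|\xi-\mu|=|\xi|+|\mu|$, so that
\[
\xi^2=(\xi-\mu)^2(1-r)^2,\qquad r=\frac{|\mu|}{|\xi-\mu|}\in(0,1).
\]
For $k=1,2$, the probability measure $\dd\nu_k=k\,\pi^{-1}(k^2+\gamma^2)^{-1}\dd\gamma$ has Fourier transform $e^{-k|\cdot|}$. Hence $\int r^{i\gamma}\dd\nu_k(\gamma)=r^k$ for $0<r<1$. Let $\nu_0$ be the Dirac mass at $0$ and set $\nu=\nu_0-2\nu_1+\nu_2$. This measure has total variation at most $4$, and
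\[
(1-r)^2=\int_\R|\mu|^{i\gamma}\,|\xi-\mu|^{-i\gamma}\dd\nu(\gamma).
\]
By Fubini's theorem,
\[
\partial_x^2[\eta,\Hi]w=\int_\R\big[\Dx^{-i\gamma}\eta_{xx},\Hi\big]\Dx^{i\gamma}w\dd\nu(\gamma).
\]
The operators $\Dx^{i\gamma}$ form a strongly continuous unitary group on $L^2$. So the integrand is continuous with values in $Z$, and \eqref{trivial} gives the result.
\end{proof}

\subsection{Strichartz estimate}
Set
\[
p(\xi)=\xi^2-\tfrac12|\xi|,\qquad S(t)=e^{-itp(D_x)},\qquad\Du F(t)=\int_0^tS(t-\tau)F(\tau)\dd\tau .
\]
For $F\in C^0(I;Z)$, the integral is taken in $H^{-1}$.

\begin{proposition}\label{prop:stri}
Let $I\ni0$ be a compact interval of length $|I|\le1$, and let $\mathcal X=C^0(I;L^2)\cap L^4(I;L^\infty)$. Then
\[
\|S(t)U_0\|_{\mathcal X}\le C\|U_0\|_{L^2},\qquad\|\Du F\|_{\mathcal X}\le C|I|^{3/4}\|F\|_{C^0(I;Z)} .
\]
\end{proposition}

\begin{proof}
On functions with frequencies in $\{\pm\xi>0\}$, we have $S(t)=\tau_{\pm t/2}\,e^{it\partial_x^2}$. The first bound thus follows from the classical inequality $\|e^{it\partial_x^2}f\|_{L^4(\R;L^\infty)}\le C\|f\|_{L^2}$; see \cite{KT}.

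The kernels of $S(t)$ and $S(t)\Hi$ are linear combinations of the two integrals
\[
\int_{\pm\xi>0}e^{i(x\pm t/2)\xi-it\xi^2}\dd\xi .
\]
After completing the square, each is $|t|^{-1/2}$ times a unimodular factor times an incomplete Fresnel integral, which is uniformly bounded. Therefore
\begin{equation}\label{disp}
\|S(t)\Hi^jf\|_{L^\infty}\le C|t|^{-1/2}\|f\|_{L^1},\qquad j=0,1 .
\end{equation}

By uniform approximation, it suffices to prove the second bound for step functions $F$, with the supremum norm on the right. Decomposing each value of $F$, we are left with two cases. If $F$ is $L^2$-valued, Minkowski's inequality and the first bound give $\|\Du F\|_{\mathcal X}\le C|I|\sup\|F\|_{L^2}$. Otherwise $F=\Hi^jf$, where $f$ is an $L^1$-valued step function. By density we may take $f$ with values in $L^1\cap L^2$, so that $\Du F\in C^0(I;L^2)$. Put $M=\sup\|f\|_{L^1}$. Then \eqref{disp} gives $\|\Du F(t)\|_{L^\infty}\le C|I|^{1/2}M$. Since $\Hi$ and $S(t)$ are commuting unitary operators, it also gives
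\[
\|\Du F(t)\|_{L^2}^2=\int_0^t\!\!\int_0^t\big(S(\tau'-\tau)f(\tau),f(\tau')\big)_{L^2}\dd\tau\dd\tau'\le C|I|^{3/2}M^2 .
\]
These two bounds complete the proof.
\end{proof}

\section{Low Regularity Dirichlet-to-Neumann Operator}

Throughout this section $\eta\in H^2$, so that $\eta_x\in L^\infty$. We parametrize the free surface by $\zeta(x)=x+i\eta(x)$.

\subsection{Basics of the Dirichlet-to-Neumann operator}
We use the variational definition, as in \cite{ASY}. Set $v(x,z)=\Psi(x,z+\eta(x))$ on $\R^2_-=\{z<0\}$. In these coordinates the Dirichlet form is
\[
a_\eta(v,\tilde v)=\iint_{\R^2_-}\big[(v_x-\eta_xv_z)(\tilde v_x-\eta_x\tilde v_z)+v_z\tilde v_z\big]\dd x\dd z .
\]
It is a polynomial in $\eta_x$, and $a_\eta(v,v)$ is comparable to $\|\nabla v\|_{L^2}^2$ with constants depending only on $\|\eta_x\|_{L^\infty}$. Let $H^{1,0}$ be the completion of $C_0^\infty(\R^2_-)$ for the norm $\|\nabla\cdot\|_{L^2}$. For $\psi\in H^{1/2}$, the Lax--Milgram theorem provides a unique
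\[
v_\psi\in e^{z\Dx}\psi+H^{1,0}\quad\text{such that}\quad a_\eta(v_\psi,\cdot)=0\text{ on }H^{1,0}.
\]
The operator $\G(\eta)\colon H^{1/2}\to H^{-1/2}$ is defined by
\[
\langle\G(\eta)\psi,\varphi\rangle=a_\eta(v_\psi,e^{z\Dx}\varphi)=a_\eta(v_\psi,v_\varphi).
\]
It is symmetric and nonnegative.

\begin{proposition}\label{prop:var}
The maps $\eta\mapsto\G(\eta)$ and $\eta\mapsto(\Id+\G(\eta))^{-1}$ are regular from $H^2$ to $\mathcal L(H^{1/2},H^{-1/2})$ and $\mathcal L(H^{-1/2},H^{1/2})$ respectively.
\end{proposition}

\begin{proof}
Apply (R2) to the operator from $H^{1,0}$ to its dual defined by $a_\eta$. It follows that the linear map $\psi\mapsto v_\psi-e^{z\Dx}\psi\in H^{1,0}$ is a regular function of $\eta$. Hence so is $\G(\eta)$.

The harmonic function $e^{z\Dx}\psi$ is orthogonal to $H^{1,0}$ for $a_0$. Thus
\[
\|\Dx^{1/2}\psi\|_{L^2}^2=\|\nabla e^{z\Dx}\psi\|_{L^2}^2\le\|\nabla v_\psi\|_{L^2}^2\le K(\|\eta\|_{H^2})\langle\G(\eta)\psi,\psi\rangle .
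\]
So $\Id+\G(\eta)$ is coercive on $H^{1/2}$, uniformly for $\eta$ in bounded sets, and (R2) applies again.
\end{proof}

For $\psi\in H^{1/2}$, we introduce
\begin{equation}\label{deff}
f=\psi_x-i\,\G(\eta)\psi\in H^{-1/2}.
\end{equation}
When $f\in L^2$, expanding the squares in \eqref{CSZ} gives
\begin{equation}\label{Nf}
N=\frac{\psi_x^2-2\eta_x\psi_x\,\G(\eta)\psi-(\G(\eta)\psi)^2}{2(1+\eta_x^2)}=\frac12\RE\frac{f^2}{\zeta'} .
\end{equation}

The identities below are first proved for $\eta,\psi\in H^\infty$. In that case $v=v_\psi$ satisfies $\nabla v\in H^\infty(\R^2_-)$, by classical elliptic regularity: difference quotients control the derivatives in $x$, and the equation controls those in $z$. Green's formula then gives $\G(\eta)\psi=((1+\eta_x^2)v_z-\eta_xv_x)|_{z=0}$. The function
\[
W=(v_x-\eta_xv_z)-iv_z\in H^\infty(\R^2_-)
\]
is the holomorphic function $\Psi_x-i\Psi_y$ evaluated at the point $\zeta(x)+iz$. Consequently
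\begin{equation}\label{W}
\partial_xW=-i\zeta'\,\partial_zW,\qquad\zeta'\,W|_{z=0}=f .
\end{equation}

\subsection{An exact formula for the remainder}
From now on $y$ is a second horizontal variable. For a kernel $k(x,y)$, we write
\[
\Op(k)f(x)=\frac1\pi\int_\R k(x,y)f(y)\dd y .
\]
We set
\[
m(x,y)=\frac{\eta(x)-\eta(y)}{x-y},\qquad L=\log(1+im),\qquad\Ko(\eta)=\Op(\partial_xL),
\]
with the principal branch of the logarithm. Note that $m$ is real, so $|1+im|\ge1$.

\begin{lemma}\label{lem:kernel}
For $s\ge0$, we have $\|m\|_{H^s(\R^2)}\le C\|\eta\|_{H^{s+1/2}(\R)}$. The map $\eta\mapsto\Ko(\eta)$ is regular from $H^2$ to $\mathcal L(H^{-1/2},L^2)$.
\end{lemma}

\begin{proof}
For the inequality we may assume that $\eta$ is a Schwartz function. Then
\[
m(x,y)=\int_0^1\eta'(tx+(1-t)y)\dd t=\frac i{2\pi}\int_\R\!\int_0^1\lambda\hat\eta(\lambda)e^{i\lambda(tx+(1-t)y)}\dd t\dd\lambda .
\]
The change of variables $(\xi,\mu)=(t\lambda,(1-t)\lambda)$ has Jacobian $|\lambda|$. It shows that $|\hat m(\xi,\mu)|=2\pi|\hat\eta(\xi+\mu)|\mathbf 1_{\{\xi\mu>0\}}$. On this set $\xi^2+\mu^2\le\lambda^2$, whence
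\[
\|m\|_{H^s(\R^2)}^2\le C\int|\lambda|(1+\lambda^2)^s|\hat\eta(\lambda)|^2\dd\lambda .
\]

Taking $s=3/2$ and using (R3), we see that $\eta\mapsto\partial_xL$ is regular from $H^2$ to $H^{1/2}(\R^2)\subset L^2(\R_x;H^{1/2}(\R_y))$. Finally, $\Op$ is bounded from the latter space to $\mathcal L(H^{-1/2},L^2)$.
\end{proof}

\begin{proposition}\label{prop:formula}
For $\eta\in H^2$ and $\psi\in H^{1/2}$, with $f$ as in \eqref{deff},
\begin{equation}\label{formula}
\G(\eta)\psi=\Dx\psi+\RE\big(\Ko(\eta)f\big).
\end{equation}
In particular, $(\eta,\psi)\mapsto\G(\eta)\psi$ is continuous from $H^2\times H^1$ to $L^2$.
\end{proposition}

\begin{proof}
Both sides are continuous from $H^2\times H^{1/2}$ to $H^{-1/2}$, so we may assume $\eta,\psi\in H^\infty$. Let $\omega\in\C$ lie strictly above the free surface. By Cauchy's theorem,
\[
\int_\R\frac{W(y,z)\,\zeta'(y)}{\omega-\zeta(y)-iz}\dd y
\]
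does not depend on $z\le0$. By the Cauchy--Schwarz inequality, it tends to zero as $z\to-\infty$. Taking $z=0$ and using \eqref{W}, we get $\int f(y)(\omega-\zeta(y))^{-1}\dd y=0$.

Now let $\omega=\zeta(x)+i\varepsilon$ and $\varepsilon\downarrow0$. The curve and the density are smooth, so Plemelj's formula \cite{Mus} applies. It states that the limit of this integral is its principal value at $\varepsilon=0$, minus $i\pi f(x)/\zeta'(x)$. Hence
\[
\frac1\pi\,\mathrm{p.v.}\!\int_\R\frac{\zeta'(x)}{\zeta(x)-\zeta(y)}f(y)\dd y=if(x).
\]
Since $\zeta(x)-\zeta(y)=(x-y)(1+im)$, the kernel equals $(x-y)^{-1}+\partial_xL$. Thus $\Hi f+\Ko(\eta)f=if$, and \eqref{formula} is the real part of this identity.
\end{proof}

The following proposition is the main estimate of the paper.

\begin{proposition}\label{prop:key}
The map $(\eta,f)\mapsto\partial_x\Ko(\eta)f$ is regular from $H^2\times L^2(\R;\C)$ to $Z$.
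\end{proposition}

\begin{proof}
Assume first that $\eta\in H^\infty$, so that $m\in H^\infty(\R^2)$. We have
\[
\partial_x^2L=\frac{im_{xx}}{1+im}+\frac{m_x^2}{(1+im)^2}.
\]
Differentiating $(x-y)m=\eta(x)-\eta(y)$ once in $y$, or twice in $x$, gives
\[
m-\eta'(y)=(x-y)m_y,\qquad(x-y)m_{xx}=\eta''(x)-2m_x .
\]
By the first relation,
\[
\frac1{1+im}=\frac1{\zeta'(y)}-i(x-y)A,\qquad\text{where}\quad A=\frac{m_y}{\zeta'(y)(1+im)} .
\]
By the second one,
\[
\partial_x^2L=\frac{im_{xx}}{\zeta'(y)}+\eta''(x)A+B,\qquad\text{where}\quad B=\frac{m_x^2}{(1+im)^2}-2m_xA .
\]
Since $\Op(m)=[\eta,\Hi]$, we obtain
\begin{equation}\label{key}
\partial_x\Ko(\eta)f=i\,\partial_x^2[\eta,\Hi]\big(f/\zeta'\big)+\eta''\Op(A)f+\Op(B)f .
\end{equation}

We claim that each term on the right is a regular function of $(\eta,f)\in H^2\times L^2$ with values in $Z$. By (R2), $1/\zeta'$ and $1/(1+im)$ are regular functions of $\eta$ with values in $L^\infty$. Lemma~\ref{lem:comm} then settles the first term. Next, by Lemma~\ref{lem:kernel} and the Sobolev embedding, $m_x$ and $m_y$ are bounded linear functions of $\eta\in H^2$ with values in
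\[
H^{1/2}(\R^2)\subset L^2(\R^2)\cap L^4(\R^2).
\]
So $A$ and $B$ are regular with values in $L^2(\R^2)$. As $\|\Op(k)f\|_{L^2}\le\|k\|_{L^2(\R^2)}\|f\|_{L^2}$, the second term is regular with values in $L^1$, and the third with values in $L^2$. This proves the claim.

Both sides of \eqref{key} are now known to be continuous from $H^2\times L^2$ to $H^{-1}$. Hence \eqref{key} holds for all $\eta\in H^2$.
\end{proof}

\subsection{Shape derivative and Rellich inequality}\label{sec:shape}
The next result is used only for the energy.

\begin{proposition}\label{prop:shape}
Let $\eta,\dot\eta\in H^2$ and $\psi\in H^1$. Then
\begin{gather}
\big\langle(\mathrm d\G(\eta)\dot\eta)\psi,\psi\big\rangle=2\int_\R N\dot\eta\dd x,\label{Had}\\
\|\psi_x\|_{L^2}\le2\big(1+\|\eta_x\|_{L^\infty}^2\big)\|\G(\eta)\psi\|_{L^2}.\label{Rel}
\end{gather}
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:var} and~\ref{prop:formula}, all the terms are continuous in $(\eta,\dot\eta,\psi)$. So we may assume that these functions are in $H^\infty$. Set $J(x)=\int_{-\infty}^0W^2\dd z$, which belongs to $W^{1,1}(\R)$. From \eqref{W} we get $\partial_x(W^2)=-i\zeta'\partial_z(W^2)$. Integrating in $z$ and using \eqref{Nf},
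\[
J'=-if^2/\zeta',\qquad\IM J'=-2N .
\]

We differentiate $\langle\G(\eta)\psi,\psi\rangle=a_\eta(v,v)$ with respect to $\eta$, where $v=v_\psi$. The variation of $v$ lies in $H^{1,0}$, so it does not contribute. What remains is
\[
-2\iint_{\R^2_-}\dot\eta_x(v_x-\eta_xv_z)v_z\dd x\dd z=\int_\R\dot\eta_x\IM J\dd x=2\int_\R N\dot\eta\dd x .
\]

Next, $\int N\dd x=0$ because $J\in W^{1,1}$. With $g=\G(\eta)\psi$, this reads
\[
\int\frac{\psi_x^2}{1+\eta_x^2}\dd x=\int\frac{g^2+2\eta_x\psi_xg}{1+\eta_x^2}\dd x\le\|g\|_{L^2}\big(\|g\|_{L^2}+\|\psi_x\|_{L^2}\big).
\]
This gives \eqref{Rel} when $\|\psi_x\|_{L^2}\ge\|g\|_{L^2}$, and the other case is trivial.
\end{proof}

\section{Reduction of the Problem}

\subsection{Smoothness of the source terms}
For $(\eta,u)\in H^2\times L^2$, set $\psi=(\Id+\G(\eta))^{-1}u$ and $\rho=\G(\eta)\psi-\Dx\psi$. Then
\begin{equation}\label{psi}
\G(\eta)\psi=u-\psi,\qquad\psi=(\Id+\Dx)^{-1}(u-\rho).
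\end{equation}

\begin{proposition}\label{prop:source}
The maps sending $(\eta,u)\in H^2\times L^2$ to
\[
\psi\in H^1,\qquad N\in L^1,\qquad\rho\in L^2,\qquad\partial_x\rho\in Z
\]
are regular and commute with translations.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:var}, $\psi$ is regular with values in $H^{1/2}$. So $f=\psi_x-i(u-\psi)$ is regular with values in $H^{-1/2}$. By Proposition~\ref{prop:formula} and Lemma~\ref{lem:kernel}, $\rho=\RE(\Ko(\eta)f)$ is regular with values in $L^2$. Now \eqref{psi} shows that $\psi$ is regular with values in $H^1$, and therefore $f$ is regular with values in $L^2$. The claims on $N$ and $\partial_x\rho$ follow from \eqref{Nf} and Proposition~\ref{prop:key}. Translation invariance is clear from the definition of $\G(\eta)$.
\end{proof}

\subsection{Reduction to a Schr\"odinger type equation}
Set
\[
U=q(D_x)\eta+iu,\qquad q(\xi)=\xi^2+\tfrac12|\xi|+1 .
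\]
The symbol $q$ is positive and even. Hence $(\eta,u)\mapsto U$ is an isomorphism from $H^{s+2}\times H^s$ onto $H^s(\R;\C)$ for every $s$. By \eqref{psi}, the system \eqref{Main} reads
\[
\partial_t\eta=(\Id+\Dx)^{-1}(\Dx u+\rho),\qquad\partial_tu=-(\Id+\Dx^4)\eta-N .
\]
The symbols $p$ and $q$ have been chosen so that
\[
\frac{q\,|\xi|}{1+|\xi|}=p+b_1,\qquad\frac q{1+|\xi|}=|\xi|+b_2,\qquad pq=1+\xi^4+b_3,
\]
where
\[
b_1=\frac{3|\xi|}{2(1+|\xi|)},\qquad b_2=\frac{2-|\xi|}{2(1+|\xi|)},\qquad b_3=\tfrac34\xi^2-\tfrac12|\xi|-1 .
\]
Therefore \eqref{Main} is equivalent to
\begin{equation}\label{NLS}
\partial_tU+ip(D_x)U=\F(U),\qquad U|_{t=0}=U_0=q(D_x)\eta_0+iu_0,
\end{equation}
with
\[
\F(U)=\Hi\partial_x\rho-iN+b_1(D_x)u+b_2(D_x)\rho+ib_3(D_x)\eta .
\]

\begin{proposition}\label{prop:F}
The map $\F\colon L^2\to Z$ is regular and commutes with translations.
\end{proposition}

\begin{proof}
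The symbols $b_1,b_2$ are bounded, $b_3(D_x)$ maps $H^2$ to $L^2$, and $\Hi$ is bounded on $Z$. It remains to apply Proposition~\ref{prop:source}.
\end{proof}

\section{Cauchy Problem}

\subsection{Meaning of solution}
A solution on an interval $I\ni0$ is a pair $(\eta,u)\in C^0(I;H^2\times L^2)$ which takes the initial data and satisfies the equations \eqref{Main} in the sense of distributions. For $U\in C^0(I;L^2)$ we have $\F(U)\in C^0(I;Z)\subset C^0(I;H^{-1})$. So, by Duhamel's formula, $(\eta,u)$ is a solution if and only if
\begin{equation}\label{Duhamel}
U=S(t)U_0+\Du\F(U).
\end{equation}

Every solution belongs to $L^4_{\mathrm{loc}}(I;W^{2,\infty}\times L^\infty)$. Indeed, Proposition~\ref{prop:stri}, applied on compact subintervals of length at most one, gives $U\in L^4_{\mathrm{loc}}(I;L^\infty)$. This controls $u=\IM U$ and $q(D_x)\eta=\RE U$. Moreover,
\[
\eta_{xx}=-q(D_x)\eta+\big(\tfrac12\Dx+\Id\big)\eta,
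\]
and the last term, like $\eta$ and $\eta_x$, lies in $C^0(I;H^1)\subset C^0(I;L^\infty)$.

\subsection{Local well-posedness}
Let $B_R$ be the open ball of radius $R$ centered at the origin of $L^2$.

\begin{proposition}\label{prop:lwp}
Two solutions on the same interval with the same data coincide. For every $R>0$ there is $T_R>0$ such that, for $U_0\in B_R$, the equation \eqref{Duhamel} has a solution on $I=[-T_R,T_R]$. The map $U_0\mapsto U$ is $C^\infty$ from $B_R$ to $C^0(I;L^2)$ and commutes with translations.
\end{proposition}

\begin{proof}
Let $M$ bound $\|\F\|_Z$ and $\|\mathrm d\F\|_{\mathcal L(L^2,Z)}$ on the closure of $B_{2R}$. With $C$ as in Proposition~\ref{prop:stri}, choose $T_R\le1/2$ such that
\[
C(2T_R)^{3/4}M\le\min(R,1/2).
\]
For $U_0\in B_R$, the right-hand side of \eqref{Duhamel} maps the closed ball of radius $2R$ of $C^0(I;L^2)$ into its interior, and it is $\frac12$-Lipschitz there. So it has a unique fixed point in this ball. By (R4), the right-hand side is a $C^\infty$ function of $(U_0,U)$. Its differential in $U$ has norm at most $1/2$, so the implicit function theorem shows that the fixed point is a $C^\infty$ function of $U_0$.

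Any two solutions are bounded in $L^2$ on compact intervals. The same contraction estimate, started at a time where they agree, shows that the set of such times is open. It is also closed, which proves uniqueness. Uniqueness and Proposition~\ref{prop:F} imply that the solution map commutes with translations.
\end{proof}

\subsection{A posteriori regularity}
Lemma~\ref{lem:transl} applies to the map of Proposition~\ref{prop:lwp}. It shows that $U\in C^0([-T_R,T_R];H^s)$ whenever $U_0\in B_R\cap H^s$. The same lemma gives regularity in time.

\begin{proposition}\label{prop:time}
Let $s\ge0$ and let $(\eta,u)\in C^0(I;H^{s+2}\times H^s)$ be a solution. Then $\psi\in C^0(I;H^{s+1})$ and $(\eta,u)\in C^1(I;H^s\times H^{s-2})$. If $s\ge2$, then also $\psi\in C^1(I;H^{s-1})$ and $\eta\in C^2(I;H^{s-2})$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:source}, the maps $(\eta,u)\mapsto\psi\in H^1$ and $(\eta,u)\mapsto N\in H^{-1}$ satisfy the hypotheses of Lemma~\ref{lem:transl}. Hence $\psi\in C^0(I;H^{s+1})$ and $N\in C^0(I;H^{s-1})$. The equations $\partial_t\eta=u-\psi$ and $\partial_tu=-\partial_x^4\eta-\eta-N$ then give the first assertion.

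Let $s\ge2$, and denote by $\Theta$ the map $(\eta,u)\mapsto\psi$. Since $(\eta,u)\in C^1(I;H^2\times L^2)$, we have $\partial_t\psi=\mathrm d\Theta(\eta,u)(\partial_t\eta,\partial_tu)$ in $H^1$. The map $(V,\dot V)\mapsto\mathrm d\Theta(V)\dot V$ is $C^\infty$ from $(H^2\times L^2)^2$ to $H^1$ and commutes with translations. Lemma~\ref{lem:transl}, with $s-2$ in place of $s$, gives $\partial_t\psi\in C^0(I;H^{s-1})$. Finally $\partial_t\eta=u-\psi\in C^1(I;H^{s-2})$.
\end{proof}

\subsection{Global well-posedness}

\begin{proposition}\label{prop:energy}
Along any solution, the energy is equal to its initial value $E_0$, and
\begin{equation}\label{apriori}
\|\eta(t)\|_{H^2}+\|u(t)\|_{L^2}\le C\|u_0\|_{L^2}+K(E_0)(1+|t|).
\end{equation}
\end{proposition}

\begin{proof}
We have $2E=\langle u,u-(\Id+\G(\eta))^{-1}u\rangle+\|\eta_{xx}\|_{L^2}^2+\|\eta\|_{L^2}^2$. By Proposition~\ref{prop:var}, this is a regular function on $H^2\times L^2$.

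Suppose first that $U_0\in B_R\cap H^2$. On $[-T_R,T_R]$ the solution lies in $C^0(H^4\times H^2)$, hence in $C^1(H^2\times L^2)$ by Proposition~\ref{prop:time}. Using the symmetry of $\G(\eta)$ and then \eqref{Had}, we compute
\begin{align*}
\frac{\mathrm dE}{\mathrm dt}
&=\langle\partial_tu,u-\psi\rangle+\frac12\big\langle(\mathrm d\G(\eta)\partial_t\eta)\psi,\psi\big\rangle+\langle\partial_x^4\eta+\eta,\partial_t\eta\rangle\\
&=\langle\partial_tu+N+\partial_x^4\eta+\eta,\partial_t\eta\rangle=0 .
\end{align*}
By density and the continuity of the solution map, $E$ is constant on $[-T_R,T_R]$ for every $U_0\in B_R$. The equation is autonomous and solutions are unique. So $E$ is locally constant, hence constant, along any solution.

To prove \eqref{apriori}, set $g=\G(\eta)\psi$. Since $u=\psi+g$,
\[
2E_0=\langle\G(\eta)\psi,\psi\rangle+\|g\|_{L^2}^2+\|\eta_{xx}\|_{L^2}^2+\|\eta\|_{L^2}^2 ,
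\]
and all four terms are nonnegative. With \eqref{Rel} and \eqref{Nf}, this gives
\[
\|\eta\|_{H^2}+\|g\|_{L^2}+\|\psi_x\|_{L^2}+\|N\|_{L^1}\le K(E_0).
\]
The equation for $u$ then yields $\|\partial_tu\|_{H^{-2}}\le K(E_0)$, so that
\[
\|u(t)\|_{H^{-2}}\le\|u_0\|_{L^2}+K(E_0)|t| .
\]
Finally, $\|\psi\|_{L^2}\le C(\|\psi_x\|_{L^2}+\|\psi\|_{H^{-2}})$ and $\psi=u-g$. Therefore
\[
\|u\|_{L^2}\le C\big(\|g\|_{L^2}+\|\psi_x\|_{L^2}+\|u\|_{H^{-2}}\big),
\]
and \eqref{apriori} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $R,T>0$. The energy is bounded on $B_R$. By \eqref{apriori}, there is $R'$ such that every solution with $U_0\in B_R$ stays in $B_{R'}$ for as long as it exists within $[-T,T]$. Finitely many applications of Proposition~\ref{prop:lwp}, with the fixed step $T_{R'}$, therefore construct the solution on $[-T,T]$. On each step the solution is a composition of $C^\infty$ maps of $U_0$. Since $R$ and $T$ are arbitrary, the solution is global, and
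\[
L^2\ni U_0\longmapsto U\in C^0([-T,T];L^2)
\]
is $C^\infty$ for every $T$. Uniqueness, the $L^4_{\mathrm{loc}}$ bound and the conservation of energy have already been proved.

This map commutes with translations. By Lemma~\ref{lem:transl}, it is continuous from $H^s$ to $C^0([-T,T];H^s)$ for every $s>0$. Proposition~\ref{prop:time} gives the stated regularity in time of $\eta$, $u$ and $\psi$.

Let $s\ge2$. Since $u=\psi+\partial_t\eta$, the pair $(\eta,\psi)$ solves \eqref{CSZ}. Conversely, let $(\eta,\psi)$ be any solution of \eqref{CSZ} in the spaces of the theorem. Then $u=\psi+\partial_t\eta=(\Id+\G(\eta))\psi$ belongs to $C^0(\R;L^2)$, and $(\eta,u)$ solves \eqref{Main}. By Proposition~\ref{prop:lwp}, it is determined by its initial data, and hence so is $(\eta,\psi)$.
\end{proof}

\end{document}
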